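\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

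\title[Sharp separation from the Lebesgue property]{Sharp forms of the separation of $\ell_1$ spreading models from the Lebesgue property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $\ep>0$ and $\delta_N\to0$, we construct a reflexive Banach space with a $1$-unconditional basis in which any $N$ disjointly supported unit vectors include $\delta_NN$ that are $(1+\ep)$-equivalent to the unit vector basis of $\ell_1$, while no infinite-dimensional subspace of a quotient has the Lebesgue property. Neither $\ep>0$ nor $\delta_N\to0$ can be dropped. The dual space answers a question of Baudier, Lancien, Motakis, and Schlumprecht. We also show that the constants $102$ and $3$ in the separation theorem of Gaebler, Motakis, and Sar\i{} can be replaced by $2$ and by any number greater than $1$, and that this is optimal.
\end{abstract}

\maketitle

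\section{Introduction}\label{sec1}

A recurring question in the asymptotic theory of Banach spaces, promoted by Odell \cite{O}, is whether a weak form of regularity must improve on some infinite-dimensional subspace. When it need not, the stronger property is said to be completely separated from the weaker one. Argyros and Motakis \cite{AM} separated unique asymptotic models from unique spreading models in this sense. The present paper concerns a property that lies between these two in the case of $\ell_1$, and it determines how close to $\ell_1$ a space can be while failing that property hereditarily.

A Banach space $X$ has the \emph{Lebesgue property} if all Riemann-integrable functions $[0,1]\to X$ are continuous almost everywhere. Examples include $\ell_1$ and Tsirelson's space (see \cite{Go}) and, more generally, all asymptotic-$\ell_1$ spaces \cite{G}. Pizzotti, and independently Gaebler and Sar\i, characterized the property in sequential terms; see \cite{GS}, which also gives the history of the subject. It implies that all spreading models are equivalent to the unit vector basis of $\ell_1$. Gaebler, Motakis, and Sar\i{} \cite{GMS} showed that the converse fails hereditarily. To recall their result, let $\cD=\bigcup_{n\ge0}\{0,1\}^n$, ordered by extension, and write $|\lambda|$ for the height of a node. Call $(y_\lambda)_{\lambda\in\cD}$ a \emph{$(p,C)$-tree} if it is normalized, weakly null, and
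\begin{equation}\label{tree}
\Big\|\sum_{\lambda\in\{0,1\}^n}b_\lambda y_{\mu_\lambda}\Big\|\le C\|(b_\lambda)\|_{\ell_p}
\end{equation}
for all $n$, all nodes $\mu_\lambda\ge\lambda$, and all scalars $b_\lambda$. A space containing such a tree with $p>1$ fails the Lebesgue property \cite[Remark 2.4]{GMS}. The space $X_\cD$ of \cite{GMS} is reflexive and has an unconditional basis, its normalized weakly null sequences have spreading models that are $102$-equivalent to the $\ell_1$ basis, and each of its block subspaces contains an $(\infty,3)$-tree.

Our first result replaces the extraction of a subsequence from an infinite sequence by the extraction of a large subset from a finite set. Below, a \emph{subquotient} is an infinite-dimensional closed subspace of a quotient.

\begin{mainthm}\label{A}
Let $\ep>0$ and let $(\delta_N)$ be a null sequence in $(0,1]$. There is a reflexive Banach space $X_A$ with a $1$-unconditional basis such that the following hold.
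\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $N$, any $N$ disjointly supported unit vectors in $X_A$ \textup{(}respectively, in $X_A^*$\textup{)} include at least $\delta_NN$ that are $(1+\ep)$-equivalent to the unit vector basis of $\ell_1$ \textup{(}respectively, $\ell_\infty$\textup{)} of that dimension.
\item Every subquotient $Z$ of $X_A$ admits a Riemann-integrable function $[0,1]\to Z$ that is nowhere continuous.
\end{enumerate}
\end{mainthm}

Suppose that $\delta_NN\to\infty$, which is the case of interest. Then (a) makes every spreading model of a normalized weakly null sequence $(1+\ep)$-equivalent to the $\ell_1$ basis. The same holds for spreading models of any countable order \cite{AKT} that are generated by normalized families having disjoint supports along plegma tuples. The theorem covers the entire possible range of its parameters: if $\limsup\delta_N>0$, then (a) implies the Lebesgue property, and if $\ep=0$, then (a) yields a subspace with that property (Proposition \ref{sharpA}).

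Baudier, Lancien, Motakis, and Schlumprecht \cite{BLMS} call a space \emph{asymptotic-subsequential-$c_0$} if there is $C$ such that, for every $n$, there is $N$ for which the basis of each member of the $N$-th asymptotic structure includes $n$ vectors $C$-equivalent to the basis of $\ell_\infty^n$. They asked whether such a space must have an infinite-dimensional asymptotic-$c_0$ subspace \cite[Problem 5.3]{BLMS}. The answer is negative.

\begin{maincor}\label{cor}
If $\delta_NN\to\infty$, then $X_A^*$ is asymptotic-subsequential-$c_0$ with constant $1+\ep$, and none of its subquotients is asymptotic-$c_0$.
\end{maincor}

Property (a) with $\delta_NN\to\infty$ rules out $(\infty,C)$-trees. If one insists on the tree estimate of \cite{GMS}, a different threshold appears, which we also determine.

\begin{mainthm}\label{B}
Let $1<p\le\infty$. There is a reflexive Banach space $X_B$ with a $1$-unconditional basis such that the following hold.
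\begin{enumerate}[label=\textup{(\alph*)}]
\item Every spreading model of a normalized weakly null sequence in $X_B$ is $2^{1-1/p}$-equivalent to the unit vector basis of $\ell_1$.
\item For every $\eta>0$, every subquotient of $X_B$ contains a $(p,1+\eta)$-tree. In a block subspace, the tree can be taken to be block in the lexicographical order.
\end{enumerate}
No Banach space that contains a $(p,C)$-tree, for any $C$, satisfies \textup{(a)} with a smaller constant.
\end{mainthm}

For $p=\infty$, this is the theorem of \cite{GMS} with the optimal constants $2$ and $1+\eta$, and with subquotients in place of subspaces.

Both spaces are normed by subsets of the norming set of a modified mixed Tsirelson space \cite{AD,ADKM}, so they are instances of saturation under constraints \cite{OS95,AM}. From \cite{GMS} we take the idea of labelling the weights by points of a compact metric space. The constraint is different, however. In \cite{GMS}, the immediate successors of a node must have rapidly increasing weights and clustering labels. We require instead that the labels occurring near the root form a small set, where the meaning of ``small'' relaxes as the distance from the root grows. Functionals whose label sets agree to a high precision can then be joined at the cost of one unit of distance, and the pigeonhole principle supplies many such functionals. On the other hand, every subquotient contains unit vectors $y_j$ on which a functional is large only if the $j$-th label occurs near its root. If the labels are dense in $[0,1]$, a single functional therefore detects only a small part of a fine Riemann sum.

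Disjoint supports require two further devices. First, the edges of our trees have variable lengths, and the cost of an edge is only polynomial in its length. This allows nodes from different levels to be regrouped into one functional. Second, the edges leaving a node of type $j$ have length at least $j$. This prevents such a node from being imitated by many of its own pieces placed far from the root.

Section \ref{sec2} collects the facts we need about Schreier families, averages, and quotient norms. The two spaces are defined in Section \ref{sec3}, where their $\ell_1$ estimates are proved. Section \ref{sec4} contains the upper estimate for averages of rapidly increasing sequences, and Section \ref{sec5} produces the vectors $y_j$. The failure of the Lebesgue property is deduced in Section \ref{sec6}, and optimality is proved in Section \ref{sec7}.

\section{Preliminary information}\label{sec2}

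Scalars are real. For $x\in c_{00}$ and $E\subset\N$, we write $Ex$ for the restriction of $x$ to $E$, and $\ran x$ for the smallest interval containing $\supp x$. A block sequence consists of non-zero vectors with successive supports. A \emph{lattice norm} is one for which the unit vector basis is $1$-unconditional.

We use the Schreier families in their modified form (cf.\ \cite{ADKM}). Let $\cS_0$ consist of the subsets of $\N$ with at most one element, and let $\cS_{n+1}$ consist of all unions $F_1\cup\dots\cup F_d$ of members of $\cS_n$ contained in $[d,\infty)$. These families are hereditary and increase with $n$. Induction on $m$ shows that
\begin{equation}\label{compose}
F\in\cS_m,\quad G_i\in\cS_n,\quad G_i\subset[i,\infty)\ \ (i\in F)\qquad\Longrightarrow\qquad\bigcup_{i\in F}G_i\in\cS_{m+n}.
\end{equation}
In particular, moving the elements of a set to the right preserves membership in $\cS_m$.

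A convex combination $\sum_{i\in F}c_ix_i$ of a block sequence $(x_i)$ has \emph{order $n$} if $F\in\cS_n$. It is an \emph{$(n,\delta)$-average} if it has order $n+1$ and
\[\sum\{c_i: G\cap\ran x_i\ne\emptyset\}\le\delta\qquad\text{for every }G\in\cS_n.\]
This is a variant of the special convex combinations of \cite{AD}.

\begin{lemma}\label{averages}
For all $n\ge0$, $\delta>0$, and $i_0\in\N$, every block sequence has an $(n,\delta)$-average that uses only indices $i\ge i_0$.
\end{lemma}

\begin{proof}
Fix an integer $d\ge\max\{i_0,2/\delta\}$. For $n=0$, take the mean of $x_d,\dots,x_{2d-1}$. For $n>0$, choose inductively successive $(n-1,\delta_t)$-averages $z_1,\dots,z_d$ using indices at least $d$, where $\delta_1=1$ and $\delta_t=\delta/(2\max\supp z_{t-1})$, and take their mean. Let $G\in\cS_n$ and let $t$ be the first index for which $G$ meets $\ran z_t$. Then $G$ is a union of at most $\min G\le\max\supp z_t$ members of $\cS_{n-1}$, so it captures mass at most $\delta/2$ in each later average. The total mass captured is at most $1/d+\delta/2\le\delta$.
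\end{proof}

If $Y$ is a closed subspace of $X$ and $|\cdot|$ is an equivalent norm, we write $|x|_Y=\inf_{y\in Y}|x+y|$, and we denote the dual norm by $|\cdot|^*$.

\begin{lemma}\label{lifting}
Let $X$ be reflexive with a $1$-unconditional basis, let $|\cdot|$ be an equivalent lattice norm, and let $(x_i)$ be a bounded block sequence with $|x_i|_Y\to a>0$. After passing to a subsequence, there are block sequences $(u_i)$ in $X$ and $(g_i)$ in $X^*$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\limsup|u_i|\le a$ and $\dist(u_i-x_i,Y)\to0$;
\item $|g_i|^*<1$, $g_i(x_i)\to a$, and $\dist(g_i,Y^\perp)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v_i\in x_i+Y$ with $|v_i|\to a$. We may assume that $v_i\to v$ weakly, and $v\in Y$ because $(x_i)$ is weakly null. Along a subsequence, a gliding hump gives successive intervals $E_i$ with $\|v_i-v-E_iv_i\|\to0$. Put $u_i=E_iv_i$. For (ii), choose $h_i\in Y^\perp$ with $|h_i|^*<1$ and $h_i(x_i)\to a$, and treat $(h_i)$ in the same way. Its weak limit $h$ lies in $Y^\perp$ and satisfies $h(x_i)\to0$.
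\end{proof}

\section{Construction of $X_A$ and $X_B$ and their $\ell_1$ estimates}\label{sec3}

In this section we define two norming sets $W_A$ and $W_B$ and prove part (a) of both theorems. Each set comes with subsets $K_j$, numbers $\Lambda_j(f)\in[0,1]$, a constant $\kappa\in[1,2]$, and finite partitions $\cP_k$ such that $\cP_{k+1}$ refines $\cP_k$. These data will allow us to treat the two spaces together.

Fix $\alpha\in(0,1]$, with $4^\alpha\le1+\ep$ for Theorem \ref{A} and $\alpha=1-1/p$ for Theorem \ref{B}. Put
\[\theta=2^{-\alpha},\qquad\omega(R)=(R+1)^{-\alpha}\quad(R\ge0),\qquad m_j=4^{j^2}\quad(j\ge0).\]
Let $n_0=1$. For $j\ge1$, choose an integer $D_j\ge j$ and define $n_j$ so that
\begin{equation}\label{parameters}
(2^{1-D_j}D_j)^\alpha\le\frac1{m_{j+1}},\qquad n_j=D_jn_{j-1}+2.
\end{equation}
Note that $n_j\ge j!$.

\begin{definition}
The functionals $\pm e_i^*$ are weighted functionals, called \emph{terminal}. If $j\ge0$ and $f_1,\dots,f_d$ are disjointly supported weighted functionals with $\{\min\supp f_q\}_{q=1}^d\in\cS_{n_j}$, then
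\[f=\frac1{m_j}\sum_{q=1}^dw_qf_q\qquad(0<w_q\le\theta)\]
is a weighted functional of \emph{type} $j$, with \emph{children} $f_q$ and \emph{weights} $w_q$.
\end{definition}

A weighted functional $f$ is always considered together with the tree that produced it. We write $f_\beta$ for the functional at the node $\beta$. The \emph{depth} of $\beta$ is the number of edges between it and the root, and its \emph{coefficient} $t_\beta$ is the product of the factors $w_q/m_j$ along these edges. Thus $f=\sum_{\beta\in\cB}t_\beta f_\beta$ for every maximal antichain $\cB$. A functional of type $j$ has $\|f\|_\infty\le1/m_j$. By \eqref{compose}, a non-zero restriction of $f$ is a weighted functional, given by a subtree with the same types and weights.

\subsection*{The set $W_A$}
Let $\gamma=2^\alpha-1$ and $P(M)=(M/\gamma+2)^M$. Since $\lceil\delta_NN\rceil/N\to0$, there are $N_0$ and positive integers $M_N\to\infty$ such that $M_N=1$ for $N<N_0$ and
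\begin{equation}\label{budget}
2P(M_N)\lceil\delta_NN\rceil\le N\qquad(N\ge N_0).
\end{equation}
Fix distinct irrationals $(\tau_j)_{j\ge1}$ that are dense in $[0,1]$, and call them \emph{labels}. The \emph{$n$-trace} of a set of labels is the union of the dyadic intervals of length $2^{-n}$ that meet it. There are at most $2^{2^n}$ possible $n$-traces.

We define integers $\sigma(r,k)$, for $r\ge0$ and $k\ge1$, increasing in $k$. Put $\sigma(0,k)=k$. Given $\sigma(r,\cdot)$, choose $N(r,k)\in\N$ such that
\begin{equation}\label{record}
2^{2^{\sigma(r,k)}}\le M_N^{\,2^{-r-k-1}}\qquad(N\ge N(r,k)).
\end{equation}
Put $b(r,k)=r+k+N(r,k)$, and choose $\sigma(r+1,\cdot)$ increasing with
\[\sigma(r+1,k)\ge\sigma\big(r,\,k+1+b(r,k+1)\big).\]
Let $\cF_r$ be the family of finite sets of labels whose $\sigma(r,k)$-trace has measure at most $2^{-k}$ for every $k$. These families are hereditary, increase with $r$, and contain the singletons.

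\begin{lemma}\label{union}
Let $L_1,\dots,L_d\in\cF_r$. Suppose that, for every $k$, all but at most $b(r,k)$ of these sets have the same $\sigma(r,k)$-trace. Then $\bigcup_iL_i\in\cF_{r+1}$.
\end{lemma}

\begin{proof}
Fix $k$, put $b=b(r,k+1)$, and consider $\sigma(r+1,k)$-traces. The sets with a common $\sigma(r,k+1)$-trace together contribute measure at most $2^{-k-1}$. The remaining sets contribute at most $b\,2^{-k-1-b}\le2^{-k-1}$.
\end{proof}

\begin{definition}
The set $W_A$ consists of the weighted functionals with the following two properties.
\begin{enumerate}[label=(A\arabic*)]
\item Each weight at a node of type $j$ equals $\omega(R)$ for some integer $R\ge\max\{j,1\}$. We call $R$ the \emph{length} of the edge, and we measure \emph{distances} in the tree by these lengths.
\item Each node $f_\beta$ satisfies $L_r(f_\beta)\in\cF_r$ for all $r\ge0$, where
\[L_r(f)=\{\tau_j: j\ge1,\ f\text{ has a node of type $j$ at distance at most $r$ from its root}\}.\]
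\end{enumerate}
\end{definition}

For $j\ge1$, let $K_j$ consist of the members of $W_A$ of type $0$ in which all edges leaving the root have length at least $j$. Put $\kappa=1/\theta$ and
\[\Lambda_j(f)=\min\big\{1,\,2\omega(\min\{j,r_j(f)\})\big\},\]
where $r_j(f)\in[0,\infty]$ is the distance from the root to the nearest node of type $j$. Two functionals $f,f'$ lie in the same cell of $\cP_k$ if $L_r(f)$ and $L_r(f')$ have the same $\sigma(r,k')$-trace whenever $r+k'\le k$.

\subsection*{The set $W_B$}
Enumerate $\cD$ lexicographically, level by level, as $(\lambda_j)_{j\ge1}$, so that $|\lambda_j|<j$. For a non-negative $a\in c_{00}$, put
\[a[\lambda]=\max\{a_j:\lambda_j\ge\lambda\},\qquad\|a\|_\cD=\sup_{n\ge0}\Big(\sum_{|\lambda|=n}a[\lambda]^{1/\alpha}\Big)^\alpha.\]
Here we let $\Lambda_j(f)$ be the largest coefficient of a node of type $j$ in $f$, or $0$ if there is no such node. We set $a(f)=\big((1-3/m_j)\Lambda_j(f)\big)_{j\ge1}$.

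\begin{definition}
The set $W_B$ consists of the weighted functionals in which the children of each node have successive supports and each node satisfies $\|a(f_\beta)\|_\cD\le1$.
\end{definition}

Put $\kappa=1$ and $K_j=\{\theta f:f\in W_B\}$, where $\theta f$ is regarded as a functional of type $0$ with one child. Two functionals lie in the same cell of $\cP_k$ if they have the same values of $\lfloor4^ka(f)[\lambda]\rfloor$ for all $|\lambda|\le k$.

\subsection*{The norms}
From now on, $W$ is either $W_A$ or $W_B$, and $X$ is the completion of $c_{00}$ under $\|x\|=\sup_{f\in W}f(x)$. We also put $|x|_j=\sup_{g\in K_j}g(x)$. The sets $W$ and $K_j$ are closed under sign changes and non-zero restrictions, so these are lattice norms. If $f\in W$, then $\omega(j)f\in K_j$ in the first case and $\theta f\in K_j$ in the second. Hence
\begin{equation}\label{equivalent}
\frac1{j+1}\|x\|\le|x|_j\le\|x\|.
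\end{equation}
By the finite-dimensional bipolar theorem, a non-zero finitely supported $g$ with $\|g\|<1$ (respectively, $|g|_j^*<1$) is a convex combination of members of $W$ (respectively, $K_j$) supported in $\supp g$.

The space $X_B$ is $X$ for $W=W_B$. The space $X_A$ is the closed span of $(e_i)_{i\ge N_0}$ in $X$ for $W=W_A$. It is $1$-complemented, so its subquotients are subquotients of $X$.

\begin{proof}[Proof of Theorem \ref{A}(a)]
Fix $N$ and let $d=\lceil\delta_NN\rceil$. Put $f,f'\in W_A$ in the same \emph{class} if $L_r(f)$ and $L_r(f')$ have the same $\sigma(r,k)$-trace whenever $N(r,k)\le N$. Since $\sum_{r\ge0,\,k\ge1}2^{-r-k-1}=1$, there are at most $M_N$ classes by \eqref{record}.

Consider at most $d$ disjointly supported members $f_s$ of one class, all supported in $[d,\infty)$. We claim that $f=\theta\sum_sf_s$, with edges of length one, belongs to $W_A$. Indeed, $L_0(f)=\emptyset$ and $L_{r+1}(f)=\bigcup_sL_r(f_s)$. For each $k$, either the sets $L_r(f_s)$ have a common $\sigma(r,k)$-trace, or their number is at most $N<N(r,k)\le b(r,k)$. So Lemma \ref{union} applies, and we obtain
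\begin{equation}\label{merge}
\Big\|\sum_sf_s\Big\|\le2^\alpha.
\end{equation}

Now let $g_1,\dots,g_N\in X_A^*$ be non-zero, with disjoint finite supports and norms less than one. Write $g_s$ as the barycenter of a finitely supported probability measure $\nu_s$ on the members of $W_A$ supported in $\supp g_s$. For each class $C$, round $\nu_s(C)$ up to a multiple of $\gamma/M_N$. This produces at most $P(M_N)$ different tuples.

There is a set $F$ of $d$ indices for which the $g_s$ are supported in $[d,\infty)$ and have the same tuple $(\pi_C)$. For $N\ge N_0$, this follows from \eqref{budget}, since fewer than $d\le N/2$ of the supports meet $[1,d)$. For $N<N_0$, there is only one class and all supports lie in $[N_0,\infty)$, so any $d$ indices will do.

For $s\in F$, we have $g_s=\sum_C\pi_Cg_{s,C}$, where $g_{s,C}$ is a convex combination of $0$ and members of $C$ supported in $\supp g_s$. Each $\sum_{s\in F}g_{s,C}$ is a convex combination of sums as in \eqref{merge}. Therefore
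\[\Big\|\sum_{s\in F}g_s\Big\|\le2^\alpha\sum_C\pi_C\le2^\alpha(1+\gamma)=4^\alpha\le1+\ep.\]
There are only finitely many possible sets $F$, so approximation gives the same conclusion for arbitrary disjointly supported unit vectors in $X_A^*$. By unconditionality, this is the assertion about $X_A^*$. Applying it to norming functionals with $\supp g_s\subset\supp x_s$ gives the assertion about unit vectors $x_s$ in $X_A$.
\end{proof}

For infinite sequences we use the following notion.

\begin{definition}
A finite or infinite sequence $(f_i)$ in $W$ is \emph{coherent} if there are positive integers $k_1<k_2<\cdots$ such that $k_i$ exceeds every type occurring in $f_1,\dots,f_{i-1}$, and $f_i,f_{i'}$ lie in the same cell of $\cP_{k_i}$ whenever $i\le i'$.
\end{definition}

Subsequences of coherent sequences are coherent. Every infinite sequence has a coherent subsequence with $k_1$ as large as we wish: fix nested cells $C_k\in\cP_k$ that each contain infinitely many terms, and choose $k_i$ and $f_i\in C_{k_i}$ alternately.

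\begin{lemma}\label{profile}
If $f_1,\dots,f_d$ is coherent in $W_B$, then $\|\max_ia(f_i)\|_\cD\le2^\alpha(1+2^{-k_1})$.
\end{lemma}

\begin{proof}
Fix $n$ and consider the vectors $v_i=(a(f_i)[\lambda])_{|\lambda|=n}$, which lie in the unit ball of $\ell_{1/\alpha}$. If $k_{i+1}<n$, then all types in $f_i$ are less than $n$, so $v_i=0$. Thus at most one index with $k_i<n$ has $v_i\ne0$. If $i_0$ is the first index with $k_{i_0}\ge n$, then $v_i\le v_{i_0}+4^{-k_{i_0}}$ coordinatewise for all $i\ge i_0$. Hence $\max_iv_i$ is dominated by the maximum of two vectors of norm at most $1+2^{-k_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
By perturbation, it suffices to consider a normalized block sequence $(x_i)$ that generates a spreading model. Given $\eta>0$, choose $f_i\in W_B$ supported in $\supp x_i$ with $f_i(x_i)>1-\eta$. Pass to a coherent subsequence with $2^{-k_1}<\eta$. By Lemma \ref{profile}, $\frac{\theta}{1+\eta}\sum_{i\in F}\pm f_i\in W_B$ for every non-empty $F\in\cS_1$. The spreading model therefore has a lower $\ell_1$ estimate with constant $\theta(1-\eta)/(1+\eta)$. Let $\eta\to0$.
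\end{proof}

\begin{lemma}\label{join}
Let $j\ge1$ and let $g_1,\dots,g_d$ be a coherent block sequence in $K_j$ with $\{\min\supp g_i\}_{i=1}^d\in\cS_{n_j-1}$. Then $\|\sum_ig_i\|\le\kappa m_j$.
\end{lemma}

\begin{proof}
For $W_A$, write $g_i=\sum_q\omega(R_{i,q})f_{i,q}$ and put
\[h=\frac1{m_j}\sum_{i,q}\omega(R_{i,q}+1)f_{i,q}.\]
By \eqref{compose}, this is a weighted functional of type $j$, and it satisfies (A1). We have $L_0(h)=\{\tau_j\}$ and $L_{r+1}(h)=\{\tau_j\}\cup\bigcup_iL_r(g_i)$. The sets $L_r(g_i)$ with $i\ge r+k$ have a common $\sigma(r,k)$-trace, which leaves at most $r+k\le b(r,k)$ exceptions, counting $\{\tau_j\}$. So $h\in W_A$ by Lemma \ref{union}. Since $\omega(R+1)\ge\theta\omega(R)$, the estimate follows by unconditionality.

For $W_B$, write $g_i=\theta f_i$ and regard $h=m_j^{-1}\sum_i\theta f_i$ as a functional of type $j$. Then $a(h)\le(1-3/m_j)e_j+m_j^{-1}\max_ia(g_i)$, and $\|\max_ia(g_i)\|_\cD\le3$ by Lemma \ref{profile}. Thus $h\in W_B$.
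\end{proof}

\section{Rapidly increasing sequences and the upper estimate}\label{sec4}

We next show that a suitable iterated average is detected essentially only by nodes of one type. Rapidly increasing sequences go back to \cite{S}, and the argument follows the pattern of \cite{AD,ADKM}. The new point is the regrouping in Step 3, which replaces the auxiliary space and the basic inequality used in \cite{GMS}. For $j\ge1$, put $\ep_j=1/((j+1)m_{j+1})$.

\begin{definition}
A block sequence $(x_i)$ is a \emph{$j$-RIS} if there are integers $j<l_1<l_2<\cdots$ such that, for every $i$,
\begin{enumerate}
\item $x_i$ is a $(2n_{l_i},\ep_j)$-average of a block sequence in the unit ball of $|\cdot|_j$;
\item $\|x_i\|_{\ell_1}\le m_{l_{i+1}}/m_{j+1}$.
\end{enumerate}
\end{definition}

A subsequence of a $j$-RIS is again a $j$-RIS.

\begin{proposition}\label{upper}
If $x$ is an $(n_j-2,\ep_j)$-average of a $j$-RIS, then
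\[m_j|f(x)|\le\Lambda_j(f)+16^{-j}\qquad(f\in W).\]
\end{proposition}

\begin{proof}
Write $x=\sum_ic_ix_i$ and $x_i=\sum_sc_{i,s}u_{i,s}$. By \eqref{equivalent}, all $u_{i,s}$ and $x_i$ have norm at most $j+1$.

\emph{Step 1.} Stop each branch of $f$ at its first node that is terminal, has type at least $j$, or has depth $D_j$. Let $\cB$ be the resulting maximal antichain. By \eqref{compose} and \eqref{parameters},
\[G=\{\min\supp f_\beta:\beta\in\cB\}\in\cS_{D_jn_{j-1}}=\cS_{n_j-2}.\]
Call $i$ \emph{exceptional} if $\ran x_i$ meets the support of a node of $\cB$ whose type lies strictly between $l_i$ and $l_{i+1}$. Each node makes at most one index exceptional. By moving some points of $G$ to the right, we thus obtain a member of $\cS_{n_j-2}$ that meets $\ran x_i$ for all exceptional $i$. These indices contribute at most $(j+1)\ep_j=1/m_{j+1}$ to $|f(x)|$.

\emph{Step 2.} Fix a non-exceptional $i$. Let $f'$ be the sum of the terms $t_\beta f_\beta$, $\beta\in\cB$, of type at least $l_{i+1}$. Since $\|f'\|_\infty\le1/m_{l_{i+1}}$, we have
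\begin{equation}\label{large}
\sum_sc_{i,s}|f'(u_{i,s})|\le1/m_{j+1}.
\end{equation}
Let $\cA$ be the antichain formed by the terminal members of $\cB$, the members of $\cB$ of type less than $j$, and the children of the members of $\cB$ whose type lies in $[j,l_i]$. On $\ran x_i$, we have $f=f'+\sum_{\beta\in\cA}t_\beta f_\beta$. By \eqref{compose}, the set $G_i=\{\min\supp f_\beta:\beta\in\cA\}$ lies in $\cS_{2n_{l_i}}$. Hence the indices $s$ for which $\ran u_{i,s}$ meets $G_i$ contribute at most $1/m_{j+1}$ to $|f(x_i)|$.

Fix any other $s$, and put $u=u_{i,s}$ and $I=\ran u$. Let $\cA_u$ consist of the nodes of $\cA$ whose supports meet $I$. Each of these supports begins before $I$. Thus $\cA_u$ has fewer than $\min I$ elements, none of them terminal, and each $\beta\in\cA_u$ falls under one of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\beta$ has depth $D_j$;
\item $\beta$ is a child of a node of type greater than $j$;
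\item $\beta$ is a child of a node of type $j$.
\end{enumerate}
We claim that
\begin{equation}\label{claim}
\sum_{\beta\in\cA_u}t_\beta|f_\beta(u)|\le\max\Big\{\frac1{m_{j+1}},\frac{\Lambda_j(f)}{m_j}\Big\}.
\end{equation}
Together with \eqref{large} and the two discarded contributions, this gives $|f(x)|\le\Lambda_j(f)/m_j+4/m_{j+1}$. The proposition follows, since $4m_j/m_{j+1}=16^{-j}$.

\emph{Step 3: proof of \eqref{claim} for $W_A$.} We may assume that $\cA_u\ne\emptyset$. Let $R_\beta$ be the distance from $\beta$ to the root. In all three cases $R_\beta\ge j$. For any signs, consider
\[g=\sum_{\beta\in\cA_u}\pm\,\omega(R_\beta)\,If_\beta.\]
This is a weighted functional of type $0$, since it has fewer than $\min I$ children, all supported in $I$. Every labelled node of $g$ is at the same distance from the root as it was in $f$, so $L_r(g)\subset L_r(f)$ for all $r$. Hence $g\in K_j$, and
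\[\sum_{\beta\in\cA_u}\omega(R_\beta)|f_\beta(u)|\le|u|_j\le1.\]
It remains to bound $t_\beta/\omega(R_\beta)$. If $R_1,\dots,R_D$ are the lengths of the edges leading to $\beta$, then
\[\prod_{h=1}^D(R_h+1)\ge R_\beta+1\qquad\text{and}\qquad\prod_{h=1}^D(R_h+1)\ge2^{D-1}\big(\max_hR_h+1\big)\ge\frac{2^{D-1}}D(R_\beta+1).\]
The second inequality and \eqref{parameters} give $t_\beta/\omega(R_\beta)\le1/m_{j+1}$ in case (i). The first gives the same bound in case (ii). In case (iii), let the parent be at distance $r\ge r_j(f)$ from the root, and let the last edge have length $R\ge j$. Since $r+R+1\le2(\max\{r,R\}+1)$,
\[\frac{t_\beta}{\omega(R_\beta)}\le\frac{\omega(r)\omega(R)}{m_j\,\omega(r+R)}\le\frac{\min\{1,2\omega(\min\{r,R\})\}}{m_j}\le\frac{\Lambda_j(f)}{m_j}.\]

\emph{Step 4: proof of \eqref{claim} for $W_B$.} Here the nodes of an antichain have successive supports, so $\cA_u$ has at most one element $\beta$. Moreover, $|f_\beta(u)|\le\|u\|\le1/\theta$. In the three cases, $t_\beta/\theta$ is at most $\theta^{D_j-1}$, $1/m_{j+1}$, and $\Lambda_j(f)/m_j$, respectively. Finally, $\theta^{D_j-1}\le1/m_{j+1}$ by \eqref{parameters}.
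\end{proof}

\begin{corollary}
The space $X$ is reflexive.
\end{corollary}

\begin{proof}
Let $(u_s)$ be a normalized block sequence. By Lemma \ref{averages}, for each $j$ we can form a $j$-RIS from it and then an $(n_j-2,\ep_j)$-average of that RIS. This is a convex combination of $(u_s)$ of norm at most $2/m_j$, so $(u_s)$ is not equivalent to the $\ell_1$ basis.

Next, choose $g_s\in K_1$ supported in $\supp u_s$ with $g_s(u_s)\ge1/3$, and pass to a coherent subsequence. Lemma \ref{join} gives $\|\sum_{s=d}^{2d-1}u_s\|\ge d/(3\kappa m_1)$, so $(u_s)$ is not equivalent to the $c_0$ basis. By James's theorem \cite{J1}, an unconditional basis with no normalized block sequence of either kind spans a reflexive space.
\end{proof}

\section{Exact vectors in subquotients}\label{sec5}

We now find averages as in Proposition \ref{upper} that are large in a given subquotient. Fix closed subspaces $Y\subset H\subset X$ with $H/Y$ infinite-dimensional, and write $|x|_{j,Y}$ for the quotient seminorm induced by $|\cdot|_j$. Functionals in $Y^\perp$ need not belong to $W$, so we must first extend Lemma \ref{join} to convex combinations.

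\begin{lemma}\label{lower}
Let $(x_i)$ be a bounded block sequence with $\liminf|x_i|_{j,Y}>a>0$. Then it has a subsequence all of whose convex combinations $x$ of order $n_j-1$ satisfy $\|x\|_Y\ge a/(\kappa m_j)$.
\end{lemma}

\begin{proof}
Pass to a subsequence and take $(g_i)$ as in Lemma \ref{lifting}(ii) for the norm $|\cdot|_j$, with $g_i(x_i)\ge a'>a$. Write $g_i$ as the barycenter of a finitely supported probability measure $\nu_i$ on the members of $K_j$ supported in $\supp g_i$. By diagonalization, we may assume that $\nu(C)=\lim_i\nu_i(C)$ exists for every cell $C$ of every $\cP_k$.

Fix $\eta>0$. Choose recursively a further subsequence and integers $k_1<k_2<\cdots$ such that $k_i$ exceeds every type occurring in the functionals charged by $\nu_1,\dots,\nu_{i-1}$, and
\[\sum_{C\in\cP_{k_i}}|\nu_i(C)-\nu(C)|<\eta2^{-i},\qquad\dist(g_i,Y^\perp)<\eta2^{-i},\qquad g_i(x_{i'})=0\quad(i\ne i').\]
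For $C\in\cP_{k_i}$, let $g_{i,C}$ be the barycenter of $\nu_i$ conditioned on $C$, or $0$ if $\nu_i(C)=0$. Then $g_i'=\sum_{C\in\cP_{k_i}}\nu(C)g_{i,C}$ satisfies $\|g_i-g_i'\|<\eta2^{-i}$.

Let $F\in\cS_{n_j-1}$ be non-empty and put $k=k_{\max F}$. For $C\in\cP_k$ and $i\in F$, let $C_i$ be the cell of $\cP_{k_i}$ containing $C$. Since $\nu$ is finitely additive,
\[\sum_{i\in F}g_i'=\sum_{C\in\cP_k}\nu(C)\sum_{i\in F}g_{i,C_i}.\]
Each inner sum is a convex combination of sums $\sum_{i\in F'}f_i$, where $F'\subset F$ and $f_i\in C_i$ is charged by $\nu_i$. The cells $C_i$ are nested, so each such sequence $(f_i)$ is coherent. As $\min\supp f_i\ge i$, Lemma \ref{join} gives $\|\sum_{i\in F}g_i'\|\le\kappa m_j$.

Choose $g\in Y^\perp$ within $\eta$ of $\sum_{i\in F}g_i$. Then $\|g\|\le\kappa m_j+2\eta$, and $g(x)\ge a'-\eta\sup_i\|x_i\|$ for every convex combination $x$ of $(x_i)_{i\in F}$. It suffices to take $\eta$ small.
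\end{proof}

The next lemma adapts the blocking argument of James \cite{J2} to quotient norms.

\begin{lemma}\label{james}
Let $j,n,i_0\in\N$ and $0<\delta<1$. There is an $(n,\delta)$-average $x$ of a block sequence in the unit ball of $|\cdot|_j$ such that
\[\min\supp x\ge i_0,\qquad\dist(x,H)<\delta,\qquad|x|_{j,Y}>1-\delta.\]
\end{lemma}

\begin{proof}
Suppose not. Call a bounded block sequence $(z_s)$ an \emph{$H$-sequence} if $\dist(z_s,H)\to0$. We claim that if $(z_s)$ is an $H$-sequence with $a=\limsup|z_s|_{j,Y}>0$, then it has successive convex combinations $z_t'$ of order $n+1$ with
\[\limsup|z_t'|_{j,Y}\le(1-\delta/2)a.\]
To see this, pass to a subsequence along which $|z_s|_{j,Y}\to a$, and take $(u_s)$ from Lemma \ref{lifting}(i). Put $b=a(1-\delta/2)/(1-\delta)>a$. For large $s$, we have $|u_s/b|_j\le1$, $\dist(u_s/b,H)<\delta$, and $\min\supp u_s\ge i_0$. By our supposition, all $(n,\delta)$-averages of this tail of $(u_s/b)$ have $|\cdot|_{j,Y}\le1-\delta$. Take successive such averages, and let $z_t'$ be the combinations of $(z_s)$ with the same coefficients. Since $\dist(u_s-z_s,Y)\to0$, the claim follows. Note that $(z_t')$ is again an $H$-sequence.

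Now take a normalized weakly null sequence in $H/Y$ and lift it to a bounded sequence in $H$. Pass to a weakly convergent subsequence and subtract its limit, which lies in $Y$. A gliding hump then gives an $H$-sequence $(z_s)$ with $\|z_s\|_Y\to1$.

Fix $l\in\N$. By \eqref{equivalent} and Lemma \ref{lower}, applied with $l$ in place of $j$, we may assume that all convex combinations of $(z_s)$ of order $n_l-1$ have $\|\cdot\|_Y\ge1/(4(l+1)m_l)$. Apply the claim $T=\lfloor(n_l-1)/(n+1)\rfloor$ times. By \eqref{compose}, all vectors produced are convex combinations of $(z_s)$ of order $n_l-1$. In particular, $a>0$ at each stage. Using \eqref{equivalent} again, we obtain
\[\frac1{4(l+1)m_l}\le(j+1)(1-\delta/2)^T.\]
This is false for large $l$, because $m_l=4^{l^2}$ and $n_l\ge l!$.
\end{proof}

\begin{proposition}\label{exact}
There is a weakly null sequence $(y_j)$ in $H$ with $\|y_j\|_Y=1$ and
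\begin{equation}\label{exacteq}
|f(y_j)|\le\kappa\Lambda_j(f)+2^{-j}\qquad(f\in W,\ j\in\N).
\end{equation}
If $H$ is a block subspace, then $(y_j)$ can be taken to be a block sequence.
\end{proposition}

\begin{proof}
Fix $j$ and a small $\eta>0$. Repeated use of Lemma \ref{james} gives a $j$-RIS $(x_i)$ with $\dist(x_i,H)\to0$ and $|x_i|_{j,Y}\to1$. Pass to the subsequence given by Lemma \ref{lower} for $a=1-\eta$. Let $x$ be an $(n_j-2,\ep_j)$-average of it, supported so far to the right that some $h\in H$ satisfies $\|h-m_jx\|<\eta$. Since $x$ has order $n_j-1$,
\[\|h\|_Y\ge(1-\eta)/\kappa-\eta\ge(1-3\eta)/\kappa.\]
Put $y_j=h/\|h\|_Y$. Proposition \ref{upper} gives
\[|f(y_j)|\le\frac{\kappa\,(\Lambda_j(f)+16^{-j}+\eta)}{1-3\eta},\]
which implies \eqref{exacteq} if $\eta$ is small enough.

We may take $\eta<2^{-j}$ and $\min\supp x\ge j$. Then the bounded sequence $(y_j)$ tends to zero coordinatewise, and hence weakly. If $H$ is a block subspace, replace $h$ by $Ih$ before normalizing, where $I$ is the smallest interval that contains $\supp x$ and cuts none of the blocks spanning $H$. Then $Ih\in H$ and $\|Ih-m_jx\|<\eta$, and the intervals $I$ for different $j$ can be made successive.
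\end{proof}

\section{The failure of the Lebesgue property in subquotients}\label{sec6}

It remains to combine \eqref{exacteq} with the constraints on the labels. Let $Z=H/Y$ be a subquotient of $X$, let $(y_j)$ be given by Proposition \ref{exact}, and let $z_j$ be the image of $y_j$ in $Z$.

\begin{proof}[Proof of Theorem \ref{A}(b)]
Define $\varphi:[0,1]\to Z$ by $\varphi(\tau_j)=z_j$, and $\varphi=0$ elsewhere. Since $\|\varphi\|$ takes each of the values $0$ and $1$ on a dense set, $\varphi$ is nowhere continuous.

Fix $r,k\in\N$ and a tagged partition of mesh $\rho\le2^{-\sigma(r,k)}$. Its Riemann sum is the image of $S=\sum_j\Delta_jy_j$, where $\Delta_j\le2\rho$ is the total length of the intervals tagged at $\tau_j$. Let $f\in W_A$. We divide the indices $j$ into three groups.
\begin{itemize}
\item The indices $j<r$ have total length at most $2r\rho$.
\item The intervals tagged in $L_r(f)$ lie in the $\rho$-neighborhood of the $\sigma(r,k)$-trace of $L_r(f)$. Since $L_r(f)\in\cF_r$, their total length is at most $3\cdot2^{-k}$.
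\item Every remaining index has $j\ge r$ and $r_j(f)>r$, so $\Lambda_j(f)\le2\omega(r)$.
\end{itemize}
By \eqref{exacteq} and $\kappa\le2$,
\[|f(S)|\le2\big(2r\rho+3\cdot2^{-k}+2\omega(r)\big)+2\rho.\]
The bound does not depend on $f$, so it also bounds $\|S\|$. It is as small as we please if $r$ and $k$ are large and $\rho$ is then small. Thus $\varphi$ is Riemann-integrable with integral zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Taking tail subspaces in the definition of asymptotic structure shows that the basis of each member of the $N$-th asymptotic structure of $X_A^*$ is a limit of normalized block sequences of length $N$. The first assertion therefore follows from Theorem \ref{A}(a).

Suppose that a subquotient $V$ of $X_A^*$ is asymptotic-$c_0$. The dual of a separable reflexive asymptotic-$c_0$ space is asymptotic-$\ell_1$ \cite[Section 4]{MMT}, and asymptotic-$\ell_1$ spaces have the Lebesgue property \cite{G}. But $V^*$ is isometric to a subquotient of $X_A$, which contradicts Theorem \ref{A}(b).
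\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
For $f\in W_B$, inequality \eqref{exacteq} gives
\[|f(y_j)|\le a(f)_j+3/m_j+2^{-j}\le a(f)_j+3\cdot2^{-j}.\]
Choose $\xi\in\cD$ so that $\sum\{3\cdot2^{-j}:\lambda_j\ge\xi\}\le\eta$. Define $j(\lambda)$ by $\lambda_{j(\lambda)}=\xi^\frown\lambda$, where $^\frown$ denotes concatenation. If $\mu_\lambda\ge\lambda$ for $\lambda\in\{0,1\}^n$, then H\"older's inequality gives
\[\Big|f\Big(\sum_{|\lambda|=n}b_\lambda y_{j(\mu_\lambda)}\Big)\Big|\le\sum_{|\lambda|=n}|b_\lambda|\,a(f)[\xi^\frown\lambda]+\eta\max_\lambda|b_\lambda|\le\big(\|a(f)\|_\cD+\eta\big)\|(b_\lambda)\|_{\ell_p}.\]
Since $\|a(f)\|_\cD\le1$, the family $(z_{j(\lambda)})_{\lambda\in\cD}$ is a $(p,1+\eta)$-tree. The map $\lambda\mapsto j(\lambda)$ preserves the lexicographical order, which proves the statement about block subspaces.
\end{proof}

\section{Optimality}\label{sec7}

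In this section $X$ denotes an arbitrary Banach space. We first show that both restrictions on the parameters in Theorem \ref{A} are necessary.

\begin{proposition}\label{sharpA}
Suppose that $X$ has a basis and that, for every $N$, each normalized block sequence of length $N$ includes at least $\delta_NN$ vectors that are $C$-equivalent to the $\ell_1$ basis.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\limsup\delta_N>0$, then $X$ has the Lebesgue property.
\item If $C=1$ and $\delta_NN\to\infty$, then $X$ has an infinite-dimensional subspace with the Lebesgue property.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $X$ fails the Lebesgue property. By a result of Haydon and Odell (see \cite[Proposition 2.3]{GS}), there is a normalized block sequence $(x_j)$ such that the function sending the $j$-th dyadic rational of $(0,1)$ to $x_j$, and all other points to $0$, is Riemann-integrable. Its integral is necessarily zero. Divide $[0,1]$ into $N$ equal intervals and choose a dyadic tag inside each. At least $\delta_NN$ of the corresponding vectors are $C$-equivalent to the $\ell_1$ basis. Keep their tags and move the other tags to irrational points. The resulting Riemann sum has norm at least $\delta_N/C$, so $\delta_N\to0$.

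(ii) Every spreading model of a normalized block sequence is $1$-equivalent to the $\ell_1$ basis. Odell and Schlumprecht \cite{OS98} proved that a space with a basis having this property contains $\ell_1$, and $\ell_1$ has the Lebesgue property.
\end{proof}

The last assertion of Theorem \ref{B} follows from the next proposition.

\begin{proposition}
Let $K\ge1$, and suppose that every spreading model $(e_i)$ of a normalized weakly null sequence in $X$ satisfies $\|e_1+e_2\|\ge2/K$. If $X$ contains a $(p,C)$-tree $(y_\lambda)$, then $K\ge2^{1-1/p}$.
\end{proposition}

\begin{proof}
A \emph{row} is a non-empty set $V$ of nodes of equal height. An \emph{extension} of $V$ is a row obtained by replacing each $\lambda\in V$ by one node $\mu\ge\lambda$. A \emph{selection over $V$} is a vector $\sum_{\lambda\in V}y_{\mu_\lambda}$ with $\mu_\lambda\ge\lambda$. A selection over an extension of $V$ is also a selection over $V$. Call $V$ \emph{$c$-large} if there is a selection of norm greater than $c$ over each of its extensions. Singletons are $c$-large for every $c<1$.

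We claim that if $V$ is $c$-large and $0<c'<2c/K$, then some row of cardinality $2|V|$ is $c'$-large. Suppose not, and put $V_0=V$. Given an extension $V_{i-1}$ of $V$, consider the row of all its immediate successors. This row has an extension over which all selections have norm at most $c'$. Write that extension as $U_i\cup V_i$, where $U_i$ lies above the left successors and $V_i$ above the right successors. Both are extensions of $V_{i-1}$. Choose a selection $u_i$ over $U_i$ with $\|u_i\|>c$.

For $i<i'$, the vector $u_{i'}$ is a selection over $V_i$, so $\|u_i+u_{i'}\|\le c'$. The sequence $(u_i)$ is weakly null, because each term is a sum of $|V|$ vectors $y_\mu$ whose heights tend to infinity with $i$. Pass to a subsequence whose norms converge and whose normalization generates a spreading model. The hypothesis gives $c'\ge2c/K$, a contradiction. This proves the claim.

By induction, for every $r$ and every $c<(2/K)^r$, there is a selection of norm greater than $c$ over a row of cardinality $2^r$. By \eqref{tree}, $(2/K)^r\le C2^{r/p}$ for all $r$. Hence $K\ge2^{1-1/p}$.
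\end{proof}

\end{document}
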